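\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hZ}{\widehat{\mathcal{Z}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hrho}{\widehat{\rho}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Loc}{Loc}
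\DeclareMathOperator{\DHR}{DHR}

\title{Universality of stabilized anyon chains by rebracketing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorems of Bunner and Jones that an anyon chain with infinite-dimensional ancillas is a tensor product, and that all anyon chains with a given fusion category symmetry are stably equivalent. One layer of explicit symmetric unitaries changes the generating object. For suitable generators, changing the module category then needs no ancillas and amounts to moving brackets. The argument uses no Drinfeld centers, Lagrangian algebras or Q-systems. We also prove directly, without subfactor theory, their classification of stabilized fusion spin chains by the Drinfeld center.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Finite non-invertible symmetries in 1+1D are described by unitary fusion categories. In the operator algebraic framework of \cite{EJ}, such a category can act on a tensor product of finite-dimensional Hilbert spaces only if its objects have integer dimensions. General fusion categories act instead on \textit{anyon chains} \cite{Feiguin,JSW}, whose Hilbert spaces are spanned by paths in a graph. An anyon chain with symmetry $\cC$ depends on two choices, a $\cC$-module category and a generating object of its dual, so one symmetry has infinitely many models.

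Bunner and Jones \cite{BJ} discovered that both the path constraint and the dependence on these choices disappear under \textit{stabilization}, that is, when a copy of $\ell^2(\mathbb{N})$ is adjoined at each site. The purpose of this paper is to give a simpler proof of their results.

\bigskip

\textbf{Main results.}

\medskip

\begin{enumerate}
\item Up to a locality-preserving change of variables, a stabilized anyon chain is a tensor product of copies of $\ell^2(\mathbb{N})$.

\medskip

\item Two stabilized anyon chains with the same symmetry category differ by a locality-preserving change of variables which matches their symmetric operators.
\end{enumerate}

\bigskip

The proof treats the two choices one at a time. A long block of sites contains every simple object, and the ancillas make every multiplicity infinite. Hence a unitary on each block replaces the generator by any other. We then choose the generators of our two chains to be $PQ$ and $QP$, where $P$ and $Q$ are module functors going back and forth between the two module categories. The chains become two bracketings of one word:
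\[
\cdots(PQ)(PQ)(PQ)\cdots\;=\;\cdots P)(QP)(QP)(Q\cdots .
\]
Both steps apply to all operators, and both visibly preserve the symmetric ones.

The algebras of symmetric operators, called \textit{fusion spin chains}, also occur as boundary algebras of Levin--Wen models \cite{JNPW}. The same two steps give one direction of the following result of \cite{BJ}. For the other direction we give a new argument.

\bigskip

\textbf{Corollary.}

\medskip

\begin{enumerate}[start=3]
\item The bulk topological order is a complete invariant of the stabilized boundary algebra.
\end{enumerate}

\subsection{Mathematical formulation}

A chain is encoded by a quasi-local algebra $A$, and a locality-preserving change of variables by a bounded spread isomorphism. We write $A^\infty$ for the stabilization of $A$, and $\cL^\infty$ for the algebra of the ancillas alone. A symmetry is encoded by the subalgebra $B\subseteq A$ of symmetric operators. Definitions are given in Sections \ref{sec:setting} and \ref{sec:stab}. The following are Theorems 1.1--1.3 of \cite{BJ}, with the same hypotheses.

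\begin{thm}[see Corollary \ref{cor:factor}]\label{thm:A}
For every anyon chain $A$, the stabilization $A^\infty$ is bounded spread isomorphic to $\cL^\infty$.
\end{thm}

\begin{thm}[see Corollary \ref{cor:unique}]\label{thm:B}
Let $B_1\subseteq A_1$ and $B_2\subseteq A_2$ be anyon models of a unitary fusion category $\cC$. Then some bounded spread isomorphism $A_1^\infty\to A_2^\infty$ maps $B_1^\infty$ onto $B_2^\infty$.
\end{thm}

\begin{thm}[see Corollary \ref{cor:class}]\label{thm:C}
Two fusion spin chains $A(\cC,X)$ and $A(\cD,Y)$ have bounded spread isomorphic stabilizations exactly when the Drinfeld centers $\cZ(\cC)$ and $\cZ(\cD)$ are equivalent as unitary braided categories.
\end{thm}

We also recover the fact that a stabilized anyon model has the same symmetry category as the original one, so that every unitary fusion category acts on $\cL^\infty$ (Corollary \ref{cor:realize}). No result of \cite{BJ} is used.

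\bigskip

\noindent\textbf{Relation to earlier work.}
The ideas of absorbing multiplicities into the ancillas and of shifting by half a block both come from \cite[Theorem 4.1]{BJ}. There they are combined into one map, built in the completion of a Morita context under infinite direct sums. Here they are separated, and the shift is finite-dimensional. In this form it is a variant of the generalized translations of Jones and Lim \cite{JL}, and of Williams' passage from $PQ$ to $QP$ in symbolic dynamics \cite{Williams}.

For Theorem \ref{thm:A} the original proof is already short, and what we save is the completed category. The saving is larger for the other two theorems. In \cite{BJ}, Theorem \ref{thm:B} is proved by constructing an isomorphism of the symmetric subalgebras and then extending it. The extension uses a $3\times3$ Morita context, Lagrangian algebras with their half-braidings, and the Q-system model of an anyon chain from \cite{JSW}. In our proof there is no extension problem.

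The ``only if'' part of Theorem \ref{thm:C} rests in \cite{BJ} on the computation of DHR bimodules in \cite{Jones}, which uses subfactor theory. That computation is transferred to the stabilization using slice maps, Ocneanu compactness, an $S$-matrix argument and a Lagrangian extension. We replace all of this by two observations. Haag duality follows from compressing by one isometry. A half-braiding is obtained by applying a localized endomorphism to the operator which moves a strand across an empty site. The reverse construction, from half-braidings to endomorphisms, is the endomorphism form of the functor in \cite{Jones}, and the invariance of the braiding is the usual argument of DHR theory \cite{DHR,Jones}.

Drinfeld centers are obtained for abstract spin chains by a different route in \cite{HJJY}. The recent paper \cite{Landau} characterizes stabilized fusion spin chains among rational quasi-local algebras, using the results of \cite{BJ} as input.

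\section{Categorical chains on the 1D lattice}\label{sec:setting}

Intervals in $\mathbb{Z}$ are finite and nonempty, and $I^{+R}$ is the $R$-neighborhood of $I$. A \textit{quasi-local algebra} is a unital C*-algebra $A$ with an increasing family of unital von Neumann subalgebras $A_I$, indexed by intervals, whose union is dense and which commute for disjoint intervals. We write $A_{I^c}$ for the C*-algebra generated by the $A_J$ with $J\cap I=\varnothing$.

\begin{defn}\label{def:bs}
A $*$-isomorphism $\alpha:A\to A'$ has \emph{bounded spread} if there is an $R$ with $\alpha(A_I)\subseteq A'_{I^{+R}}$ and $\alpha^{-1}(A'_I)\subseteq A_{I^{+R}}$ for all $I$. Two inclusions $B\subseteq A$ and $B'\subseteq A'$ are \emph{equivalent} if some such $\alpha$ satisfies $\alpha(B)=B'$.
\end{defn}

All the isomorphisms we construct will be normal on local algebras, as their formulas show.

\subsection{Fusion spin chains}

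We refer to \cite{EGNO} for tensor categories. We suppress associators and unitors, write $UV$ for the tensor product of objects, and put $X^I:=X^{\otimes|I|}$.

A unitary multi-fusion category $\cF$ is \textit{indecomposable} if $p\cF q\neq0$ for all nonzero summands $p,q$ of the unit $\one$. Each \textit{corner} $p\cF p$ is then an indecomposable unitary multi-fusion category with unit $p$. Call an object \textit{full} if it contains every simple object, and a \textit{strong tensor generator} if some positive power of it is full. A full object contains $\one$, so if $X^n$ is full then so is $X^{kn}$ for every $k\ge1$.

\begin{defn}
Let $X$ be a strong tensor generator of an indecomposable unitary multi-fusion category $\cD$. The \emph{fusion spin chain} $A(\cD,X)$ is the inductive limit of the algebras
\[
A(\cD,X)_I:=\End_{\cD}(X^I)
\]
under the maps $f\mapsto 1\otimes f\otimes1$ which put identities on the added sites.
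\end{defn}

These maps are injective because $X^n$ contains $\one$. If $X$ is a strong tensor generator of a corner $p\cF p$, we also write $A(\cF,X)$ for $A(p\cF p,X)$.

\subsection{Anyon chains}

An \textit{anyon chain} is a fusion spin chain $A(\cE,X)$ with $\cE=\Mat_r(\Hilb_{f.d.})$. Equivalently, $\cE=\End(\cM)$ for a semisimple C*-category $\cM$ with $r$ simple objects.

Let $\cC$ be a unitary fusion category and $\cM$ an indecomposable unitary right $\cC$-module category. Let $X$ be a strong tensor generator of the category $\End_\cC(\cM)$ of module endofunctors. The associated \textit{anyon model} of $\cC$ is the inclusion
\[
A(\End_\cC(\cM),X)\subseteq A(\End(\cM),X).
\]
On an interval $I$, the larger algebra consists of all natural endomorphisms of the functor $X^I$, and the smaller one of those compatible with the module structure. The two chains thus use the same objects and differ only in the morphisms allowed. This is the only feature of the inclusion we need.

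\begin{defn}
An \emph{enlargement} of $\cF$ is a C*-tensor category $\cG$ with finite-dimensional morphism spaces which contains $\cF$ as a tensor $*$-subcategory and has the same objects.
\end{defn}

Taking endomorphisms in $\cG$ defines an inclusion $A(\cF,X)\subseteq A(\cG,X)$. We use two examples: $\cG=\cF$, and module functors with all natural transformations between them.

\section{Stabilization}\label{sec:stab}

Let $K:=\ell^2(\mathbb{N})$, and let $\cL^\infty$ be the inductive limit of the algebras $\cB(K^{\otimes I})$. If $A$ has finite-dimensional local algebras, its \textit{stabilization} is $A^\infty:=A\otimes\cL^\infty$, with $A^\infty_I:=A_I\otimes\cB(K^{\otimes I})$. Two inclusions are \textit{stably equivalent} if their stabilizations are equivalent, and likewise for single algebras. Equivalent inclusions are stably equivalent, via $\alpha\otimes\mathrm{id}$.

In this section $\cD$ is an indecomposable unitary multi-fusion category and $\cG$ is an enlargement of it. For objects $U,V$ and Hilbert spaces $H,H'$, a \textit{morphism} $H\boxtimes U\to H'\boxtimes V$ means an element of the algebraic tensor product $\cB(H,H')\otimes\Hom_\cD(U,V)$. Compositions, adjoints and tensor products are taken factor by factor. In this notation
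\[
A(\cD,X)^\infty_I=\End(W^I),\qquad W:=K\boxtimes X .
\]

\begin{lem}\label{lem:unitary}
If $U,V$ are full and $H,H'$ are separable and infinite-dimensional, there is a unitary $H\boxtimes U\to H'\boxtimes V$.
\end{lem}

\begin{proof}
Decompose $U$ and $V$ orthogonally into simple objects $a$, using isometries $x_{a,i}:a\to U$ for $1\le i\le k_a$ and $y_{a,j}:a\to V$ for $1\le j\le l_a$. Since $k_a,l_a\ge1$, there is a unitary $(t^a_{ji}):H^{\oplus k_a}\to (H')^{\oplus l_a}$. Then $\sum_{a,i,j}t^a_{ji}\otimes y_{a,j}x_{a,i}^*$ is unitary.
\end{proof}

\subsection{Changing the generator}

\begin{lem}\label{lem:generator}
For any two strong tensor generators $X,Y$ of $\cD$, the inclusions $A(\cD,X)\subseteq A(\cG,X)$ and $A(\cD,Y)\subseteq A(\cG,Y)$ are stably equivalent.
\end{lem}

\begin{proof}
Choose $n$ with $X^n$ and $Y^n$ full, and a unitary $u:K^{\otimes n}\boxtimes X^n\to K^{\otimes n}\boxtimes Y^n$. Cut $\mathbb{Z}$ into blocks of length $n$. If $I$ consists of $m$ blocks, conjugation by $u^{\otimes m}$ is an isomorphism $A(\cG,X)^\infty_I\to A(\cG,Y)^\infty_I$. It maps $A(\cD,X)^\infty_I$ onto $A(\cD,Y)^\infty_I$, because the coefficients of $u$ lie in $\cD$. Since $uu^*=1$, these maps are compatible with adding blocks. Their limit and its inverse have spread less than $n$.
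\end{proof}

\subsection{Haag duality}

The next lemma is used only in Section \ref{sec:class}.

\begin{lem}\label{lem:haag}
Let $B=A(\cD,X)^\infty$ and $A=A(\cG,X)^\infty$. If $x\in A$ commutes with $B_{J^c}$, then $x\in A_J$.
\end{lem}

\begin{proof}
Let $X^n$ be full, put $V:=W^n$, and choose an isometry $e:\one\to V$. Given $m$, choose a unitary $w:V^{m+1}\to V$ by Lemma \ref{lem:unitary}, and set
\[
v:=e^{\otimes m}\otimes1_{W^J}\otimes e^{\otimes m},\qquad s:=w\otimes v\otimes w .
\]
Then $s$ is an isometry in $B_{J^c}$: it is the product of $w\otimes e^{\otimes m}$ on the left of $J$ and $e^{\otimes m}\otimes w$ on the right. For $y\in A_{J^{+mn}}$ we have $s^*ys=w^*w\otimes v^*yv\otimes w^*w\in A_J$, while $s^*xs=x$. Hence $\operatorname{dist}(x,A_J)\le\operatorname{dist}(x,A_{J^{+mn}})$, which tends to $0$ as $m\to\infty$.
\end{proof}

In \cite{BJ} only the first inclusion of Definition \ref{def:bs} is required. For stabilized chains it implies the second by Lemma \ref{lem:haag}, since $\alpha^{-1}(A'_I)$ commutes with $A_{(I^{+R})^c}$.

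\section{Stable equivalence for anyon chains}\label{sec:main}

The first two main results are special cases of one statement.

\begin{thm}\label{thm:main}
Let $\cF$ be an indecomposable unitary multi-fusion category with an enlargement $\cG$. Let $X$ and $Y$ be strong tensor generators of corners $p\cF p$ and $q\cF q$. Then the inclusions $A(\cF,X)\subseteq A(\cG,X)$ and $A(\cF,Y)\subseteq A(\cG,Y)$ are stably equivalent.
\end{thm}

\begin{proof}
Let $P$ be the direct sum of the simple objects of $p\cF q$, and $Q$ that of the simple objects of $q\cF p$. We claim that $PQ$ is full in $p\cF p$. A simple $a\in p\cF p$ satisfies $a\cong a\one_i$ for some simple summand $\one_i$ of $p$. Choose a simple $c\in q\cF\one_i$. Then $\overline{c}c$ contains $\one_i$, so $(a\overline{c})c$ contains $a$. Thus $a$ is contained in $bc$ for some simple summand $b$ of $a\overline{c}\in p\cF q$, which proves the claim. By symmetry $QP$ is full in $q\cF q$. By Lemma \ref{lem:generator} we may therefore assume that
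\[
X=PQ,\qquad Y=QP .
\]

Now define
\begin{align*}
\beta&:\End_\cG\big((PQ)^{[k,l]}\big)\to\End_\cG\big((QP)^{[k-1,l]}\big), & \beta(f)&:=1_Q\otimes f\otimes1_P,\\
\gamma&:\End_\cG\big((QP)^{[k,l]}\big)\to\End_\cG\big((PQ)^{[k,l+1]}\big), & \gamma(g)&:=1_P\otimes g\otimes1_Q .
\end{align*}
These unital $*$-homomorphisms are compatible with adding sites, and send morphisms of $\cF$ to morphisms of $\cF$. Both $\gamma\beta$ and $\beta\gamma$ are the inclusions associated with $[k,l]\subseteq[k-1,l+1]$. So $\beta$ and $\gamma$ induce mutually inverse equivalences of the two inclusions, of spread at most one.
\end{proof}

\begin{cor}\label{cor:factor}
If $A(\cE,X)$ is an anyon chain, then $A(\cE,X)^\infty$ is bounded spread isomorphic to $\cL^\infty$.
\end{cor}

\begin{proof}
Take $\cF=\cG=\cE$ and $p=\one$, and let $q$ be a simple summand of $\one$. Then $q\cE q\cong\Hilb_{f.d.}$, so we may take $Y=q$. All local algebras of $A(\cE,q)$ are $\mathbb{C}$, so its stabilization is $\cL^\infty$.
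\end{proof}

\begin{cor}\label{cor:unique}
Any two anyon models of a unitary fusion category $\cC$ are stably equivalent.
\end{cor}

\begin{proof}
Let the models be given by $(\cM_1,X)$ and $(\cM_2,Y)$. The dual of a fusion category with respect to a nonzero module category is an indecomposable multi-fusion category \cite{ENO05,EGNO}. So we may take $\cF=\End_\cC(\cM_1\oplus\cM_2)$, which has the categories $\End_\cC(\cM_i)$ as corners. Let $\cG$ have all natural transformations as morphisms. The two inclusions in Theorem \ref{thm:main} are then the two anyon models.
\end{proof}

This completes the proofs of Theorems \ref{thm:A} and \ref{thm:B}.

\begin{remark}
At the level of Hilbert spaces, the factorization reads as follows. View $X$ as a graph on $r$ vertices, and let $H_{ij}\ne0$ be spanned by the paths of length $n$ from $i$ to $j$. Choose unitaries $H_{ij}\otimes K^{\otimes n}\to K^{\otimes n}$. On $m$ blocks with fixed end vertices $i_0,i_m$, they give
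\[
\bigoplus_{i_1,\dots,i_{m-1}}\ \bigotimes_{k=1}^m\big(H_{i_{k-1}i_k}\otimes K^{\otimes n}\big)\;\cong\;K^{\otimes n}\otimes\mathbb{C}^r\otimes K^{\otimes n}\otimes\dots\otimes\mathbb{C}^r\otimes K^{\otimes n}.
\]
The path inside each block is stored in the ancillas, and the vertices between blocks are unconstrained.
\end{remark}

\section{Classification results}\label{sec:class}

It remains to show that the stabilized chain determines the Drinfeld center.

\subsection{Localized endomorphisms}

A unital $*$-endomorphism of a quasi-local algebra $A$ is \textit{localized in} $J$ if it fixes $A_{J^c}$ pointwise. The endomorphisms localized in some interval form a strict tensor category $\Loc(A)$. A morphism $\rho\to\rho'$ is an element $t\in A$ with $t\rho(x)=\rho'(x)t$ for all $x$. The tensor product is composition on objects, and $t\otimes t':=t\rho(t')$ on morphisms.

In this subsection $\cC$ is a unitary fusion category, $X\in\cC$ is full, $W=K\boxtimes X$, and $A=A(\cC,X)^\infty$. Splitting projections on the objects $H\boxtimes U$, with $H$ separable, gives a C*-tensor category $\Hilb(\cC)$. Its objects are the sums $\bigoplus_aH_a\boxtimes a$ over simple $a$, classified by the dimensions of the $H_a$. Counting multiplicities, and using that $c(\overline{c}a)$ contains $a$ for any $c\neq 0$ in $\cC$, we see that for every interval $J$,
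\begin{equation}\label{eq:absorb}
\text{every object embeds isometrically in }W^J,\qquad ZW^J\cong W^J\text{ for all }Z\ne0 .
\end{equation}

Let $\hZ(\cC)$ be the unitary Drinfeld center of $\Hilb(\cC)$ \cite{NY}. An object is a pair $(Z,\sigma)$, where $\sigma_U:ZU\to UZ$ is a natural family of unitaries with $\sigma_{UV}=(1_U\otimes\sigma_V)(\sigma_U\otimes1_V)$. Morphisms are required to intertwine these half-braidings, and the braiding $ZZ'\to Z'Z$ is $\sigma_{Z'}$. The pairs with $Z\in\cC$ form the usual center $\cZ(\cC)$.

A \textit{charge placed in} $J$ is a nonzero $(Z,\sigma)\in\hZ(\cC)$ together with a unitary $u:ZW^J\to W^J$. By \eqref{eq:absorb}, any nonzero $(Z,\sigma)$ can be placed in any interval. For $L\supseteq J$, write $W^L=UW^JV$ and set
\begin{equation}\label{eq:uL}
u_L:=(1_U\otimes u\otimes1_V)(\sigma_U\otimes1_{W^JV}):ZW^L\to W^L .
\end{equation}
We have $(u_L)_{L'}=u_{L'}$ for $L'\supseteq L$, and we regard $u$ and $u_L$ as defining the same placed charge. Put
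\[
\rho_u(x):=u_L(1_Z\otimes x)u_L^*,\qquad x\in A_L .
\]
Naturality of $\sigma$ gives $u_L(1_Z\otimes y\otimes x\otimes y')u_L^*=y\otimes u(1_Z\otimes x)u^*\otimes y'$ for $y\in\End(U)$, $x\in A_J$ and $y'\in\End(V)$, and likewise for $L\subseteq L'$ in place of $J\subseteq L$. Hence $\rho_u$ is a well-defined endomorphism of $A$ localized in $J$.

Placed charges form a tensor category with the morphisms of $\hZ(\cC)$, where the product $ZZ'$ is placed using $u_L(1_Z\otimes u'_L)$ for large $L$. This category is equivalent to $\hZ(\cC)$ with the zero object removed. For a morphism $f:(Z,\sigma,u)\to(Z',\sigma',u')$, set
\[
F(Z,\sigma,u):=\rho_u,\qquad F(f):=u'_L(f\otimes1)u_L^*\in A_L .
\]
By \eqref{eq:uL}, neither the product nor $F(f)$ depends on $L$. Substitution gives $\rho_u\rho_{u'}=\rho_{u_L(1\otimes u'_L)}$ and $F(f\otimes g)=F(f)\rho_u(F(g))$. So $F$ is a strict tensor $*$-functor to $\Loc(A)$.

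\begin{thm}\label{thm:loc}
The functor $F$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every endomorphism localized in $J$ equals $\rho_u$ for some charge placed in $J$.
\item $F$ is fully faithful.
\item If $(Z,\sigma,u)$ is placed in $J$ and $(Z',\sigma',u')$ in an interval $J'$ to the left of $J$, then $F(\sigma_{Z'})=1$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $T:=W^J$ and fix an isometry $e:\one\to T$.

(i) Let $\rho$ be localized in $J$. For $L\supseteq J$, the algebra $\rho(A_L)$ commutes with $\rho(A_{L^c})=A_{L^c}$, so $\rho(A_L)\subseteq A_L$ by Lemma \ref{lem:haag}.

We first let $\rho$ act on morphisms with arbitrary objects on the two sides of $J$. Write $U[T]V$ for $UTV$ with the middle factor marked. Given $x:U[T]V\to U'[T]V'$, choose isometries $v,v'$ of the form $i\otimes1_T\otimes j$ from its source and target into $W^m[T]W^m$. Then $v'xv^*\in A_{J^{+m}}$. Since $\rho$ fixes $vv^*$ and $v'v'^*$, there is a unique morphism $\hrho(x):U[T]V\to U'[T]V'$ with
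\[
v'\,\hrho(x)\,v^*=\rho(v'xv^*).
\]
For fixed $m$ this does not depend on $v$, because $\rho$ fixes $\tilde vv^*\in A_{J^c}$ for any other choice $\tilde v$; the same holds for $v'$. Next, for arbitrary morphisms $y,y'$,
\begin{equation}\label{eq:bimod}
\hrho(y\otimes x\otimes y')=y\otimes\hrho(x)\otimes y',
\end{equation}
where we use $m+1$ on the left and $m$ on the right. Indeed, embedding the sources and targets of $y,y'$ in $W$ turns them into operators on the two sites next to $J^{+m}$, and $\rho$ fixes these. The case $y=y'=1_\one$ shows that $\hrho$ does not depend on $m$. By its definition, $\hrho$ extends $\rho$ and preserves composition and adjoints.

Write $\rho(ee^*)=zz^*$ for an isometry $z:Z\to T$. Consider the morphisms which move a strand across the marked place, or into it:
\[
h_U:=e^*\otimes1_U\otimes e:[T]U\to U[T],\qquad g:=e^*\otimes1_T:[T]T\to[T].
\]
They are partial isometries with initial projections $ee^*\otimes1$, and final projections $1_U\otimes ee^*$ and $1_T$ respectively. By \eqref{eq:bimod}, $\hrho(h_U)$ and $\hrho(g)$ are partial isometries of the same kind, with $zz^*$ in place of $ee^*$. So there are unitaries $\sigma_U:ZU\to UZ$ and $u:ZT\to T$ with
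\[
\hrho(h_U)(z\otimes1_U)=(1_U\otimes z)\sigma_U,\qquad \hrho(g)(z\otimes1_T)=u .
\]
In particular $Z\neq0$. Clearly $h_U$ is natural in $U$, and $h_{UV}=(1_U\otimes h_V)(h_U\otimes1_V)$. Applying $\hrho$ and \eqref{eq:bimod} shows that $\sigma$ is a half-braiding.

Finally, let $L\supseteq J$ and $W^L=UTV$, and put
\[
g_L:=e^*\otimes1_{UTV}=(1_U\otimes g\otimes1_V)(h_U\otimes1_{TV}):[T]UTV\to U[T]V .
\]
The second expression gives $\hrho(g_L)(z\otimes1)=u_L$. The first gives $xg_L=g_L(1_T\otimes x)$ for $x\in A_L$, and on the right side $x$ lies outside the marked factor. Applying $\hrho$ and composing with $z\otimes1$, we get $\rho(x)u_L=u_L(1_Z\otimes x)$. Thus $\rho=\rho_u$.

\medskip

(ii) Faithfulness is clear. For fullness, note that if $k:ZT\to Z'T$ and $k\otimes1_T$ commutes with $1\otimes x$ for all $x\in\End(TT)$, then
\begin{equation}\label{eq:slide}
k=\big((1_{Z'}\otimes e^*)\,k\,(1_Z\otimes e)\big)\otimes1_T .
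\end{equation}
To see this, take $x=e\otimes1_T\otimes e^*$, and multiply the commutation relation by $1_{Z'}\otimes e^*\otimes1_T$ on the left and by $1_{ZT}\otimes e$ on the right.

Now let $t:\rho_u\to\rho_{u'}$, with $J$ large enough that both charges are placed in $J$. Then $t$ commutes with $A_{J^c}$, so $t\in A_J$. Put $k:=u'^*tu$. For $L\supseteq J$ and $W^L=UTV$, the morphism
\[
u_L'^*\,t\,u_L=(\sigma_U'^*\otimes1)(1_U\otimes k\otimes1_V)(\sigma_U\otimes1)
\]
commutes with $1\otimes x$ for all $x\in A_L$. Taking $U=\one$ and $V=T$, we get $k=f\otimes1_T$ for some $f:Z\to Z'$, by \eqref{eq:slide}. Taking $U=T$ and $V=\one$, we may apply \eqref{eq:slide} to $\sigma_T'^*(1_T\otimes f)\sigma_T$. Since $\sigma_T(1_Z\otimes e)=e\otimes1_Z$, and likewise for $\sigma'$, the result is
\[
\sigma_T'^*(1_T\otimes f)\sigma_T=f\otimes1_T .
\]
Every object embeds in $T$, so $f$ intertwines the half-braidings, and $t=F(f)$.

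\medskip

(iii) Enlarge $J'$ until it is adjacent to $J$, and put $L:=J'\cup J$ and $T':=W^{J'}$. By the multiplicativity and the naturality of $\sigma$, respectively,
\[
u'_L(1_{Z'}\otimes u_L)(\sigma_{Z'}\otimes1)=(u'\otimes u)(\sigma_{Z'T'}\otimes1_T)=u_L(1_Z\otimes u'_L).
\]
This says that $F(\sigma_{Z'})=1$.
\end{proof}

\subsection{Classification of stabilized fusion spin chains}

We use two standard facts from Morita theory.

\begin{enumerate}[label=(M\arabic*)]
\item If $p$ is a simple summand of the unit of an indecomposable unitary multi-fusion category $\cF$, then $Z\mapsto pZp$ is a unitary braided equivalence $\cZ(\cF)\to\cZ(p\cF p)$ \cite[Theorem 2.5.1]{KZ}.

\item If fusion categories $\cC,\cD$ have braided equivalent centers, then $\cD\cong\End_\cC(\cM)$ for an indecomposable right $\cC$-module category $\cM$ \cite[Theorem 3.1]{ENO11}. If $\cC$ and $\cD$ are unitary, then $\cM$ and the equivalence can be chosen unitary \cite{CGGH,Reutter}; see also \cite[Section 5]{CFHPS}.
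\end{enumerate}

\begin{cor}\label{cor:class}
Fusion spin chains $A(\cC,X)$ and $A(\cD,Y)$ are stably equivalent exactly when there is a unitary braided equivalence $\cZ(\cC)\cong\cZ(\cD)$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main} and (M1), we may assume that $\cC,\cD$ are fusion and $X,Y$ are full. If the centers are equivalent, then by (M2) both $\cC$ and $\cD$ are corners of $\End_\cC(\cC\oplus\cM)$, and Theorem \ref{thm:main} applies.

Conversely, let $\alpha:A\to A'$ be an isomorphism of the stabilizations with spread $R$. The maps $\rho\mapsto\alpha\rho\alpha^{-1}$ and $t\mapsto\alpha(t)$ form a tensor $*$-isomorphism $\Loc(A)\to\Loc(A')$, which enlarges localization intervals by at most $R$. By Theorem \ref{thm:loc}, each of the two categories inherits a braiding, which equals $1$ on $(\rho,\rho')$ whenever $\rho'$ is localized to the left of $\rho$. Charges can be placed anywhere, so every pair is unitarily isomorphic to such a pair with intervals more than $2R$ apart. The braiding of that pair and of its image are both $1$. By naturality our isomorphism is braided. Adjoining zero objects, we obtain a unitary braided equivalence $\hZ(\cC)\cong\hZ(\cD)$.

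It remains to observe that $\cZ(\cC)$ consists exactly of the dualizable objects of $\hZ(\cC)$. It is rigid. Conversely, suppose $Z=\bigoplus_aH_a\boxtimes a$ has a dual $\overline{Z}$ in $\Hilb(\cC)$. Then $\End(Z)=\bigoplus_a\cB(H_a)$ is isomorphic as a Banach space to the separable Hilbert space $\Hom(\one,Z\overline{Z})$. Hence each $H_a$ is finite-dimensional.
\end{proof}

This completes the proof of Theorem \ref{thm:C}.

\subsection{Symmetries of the tensor product}

We close by checking that stabilization preserves the symmetry category in the sense of \cite{EJ,BJ}. Nothing above depends on this subsection.

A \textit{DHR bimodule} over $B$ is a $B$-$B$ correspondence which, for each sufficiently long interval $J$, has a finite projective basis commuting with $B_{J^c}$. These form a braided category $\DHR(B)$ \cite{Jones}. An inclusion $B\subseteq A$ of quasi-local algebras \textit{realizes} $\cC$ if:

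\begin{enumerate}[label=(\alph*)]
\item $B'\cap A=\mathbb{C}$, and $(B_{J^c})'\cap A\subseteq A_{J^{+R}}$ for some $R$ and all $J$;
\item there is a locally normal conditional expectation $E:A\to B$ with a finite projective basis in each sufficiently long interval;
\item the dualizable DHR bimodules form a fusion category $\DHR_0(B)$, whose countable sums exhaust $\DHR(B)$, and $A$ is a Lagrangian algebra in $\DHR_0(B)$ with category of modules $\cC$.
\end{enumerate}

An unstabilized anyon model of $\cC$ realizes $\cC$, with $\DHR(B)\cong\cZ(\cD)$ for $\cD=\End_\cC(\cM)$ \cite{EJ,JSW,Jones}.

\begin{cor}\label{cor:realize}
If $B\subseteq A$ is an anyon model of $\cC$, then $\DHR(B^\infty)\cong\Hilb(\DHR(B))$, and the inclusion $B^\infty\subseteq A^\infty\cong\cL^\infty$ realizes $\cC$.
\end{cor}

\begin{proof}
Lemma \ref{lem:haag} gives the second part of (a). It also shows that an element of $A^\infty$ commuting with $B^\infty$ is local. Such an element commutes with the ancillas, so it lies in $B'\cap A=\mathbb{C}$. For (b), use $E\otimes\mathrm{id}$ and the same bases.

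To identify $\DHR(B^\infty)$ abstractly we may assume that $X$ is full, by Lemma \ref{lem:generator}. Let $(b_i)$ be a basis of a nonzero DHR bimodule, localized in $J$. By Lemma \ref{lem:haag} its Gram matrix is a nonzero projection over $B^\infty_J$. After adding one site to $J$, \eqref{eq:absorb} lets us write it as $vv^*$ for a column $v$ over $B^\infty_J$ with $v^*v=1$. Then $b=\sum_ib_iv_i$ is a one-element orthonormal basis, so the bimodule comes from the localized endomorphism $x\mapsto\langle b\mid xb\rangle$. Conversely, every localized endomorphism gives a DHR bimodule, since charges can be placed anywhere. Theorem \ref{thm:loc} thus identifies $\DHR(B^\infty)$ with $\hZ(\cD)$, up to the order of tensor factors. By \cite[Proposition 3.14]{PSV}, $\hZ(\cD)$ is the category of separable representations of the tube algebra of $\cD$. This algebra is finite-dimensional, so $\hZ(\cD)=\Hilb(\cZ(\cD))$.

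The braided functor $M\mapsto M\otimes\cL^\infty$ from $\DHR(B)$ to $\DHR(B^\infty)$ is fully faithful. Indeed, in localized bases coming from $\DHR(B)$, the matrix entries of an intertwiner are local and commute with the ancillas, so they lie in $B$. Both categories have as many simple objects as $\cZ(\cD)$, so the functor is an equivalence onto $\DHR_0(B^\infty)$. It takes the algebra $A$ to $A^\infty$, which proves (c).
\end{proof}

\begin{thebibliography}{99}

\bibitem{EJ} D.~E. Evans and C.~Jones. An operator algebraic approach to fusion category symmetry on the lattice. arXiv:2507.05185.

\bibitem{Feiguin} A.~Feiguin, S.~Trebst, A.~W.~W. Ludwig, M.~Troyer, A.~Kitaev, Z.~Wang, and M.~H. Freedman. Interacting anyons in topological quantum liquids: the golden chain. \emph{Phys. Rev. Lett.} 98, 160409, 2007.

\bibitem{JSW} C.~Jones, K.~Schatz, and D.~J. Williamson. Quantum cellular automata and categorical dualities of spin chains. arXiv:2410.08884.

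\bibitem{BJ} I.~Bunner and C.~Jones. Universal fusion category symmetries on tensor products of infinite-dimensional Hilbert spaces. arXiv:2605.21327.

\bibitem{JNPW} C.~Jones, P.~Naaijkens, D.~Penneys, and D.~Wallick. Local topological order and boundary algebras. arXiv:2307.12552.

\bibitem{JL} C.~Jones and J.~Lim. An index for quantum cellular automata on fusion spin chains. \emph{Ann. Henri Poincar\'e} 25, 2024. arXiv:2309.10961.

\bibitem{Williams} R.~F. Williams. Classification of subshifts of finite type. \emph{Ann. of Math.} 98, 120--153, 1973.

\bibitem{Jones} C.~Jones. DHR bimodules of quasi-local algebras and symmetric quantum cellular automata. \emph{Quantum Topol.} 15, 2024. arXiv:2304.00068.

\bibitem{DHR} S.~Doplicher, R.~Haag, and J.~E. Roberts. Local observables and particle statistics I. \emph{Comm. Math. Phys.} 23, 199--230, 1971.

\bibitem{HJJY} L.~Hataishi, D.~Jaklitsch, C.~Jones, and M.~Yamashita. On the structure of DHR bimodules of abstract spin chains. arXiv:2504.06094.

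\bibitem{Landau} C.~Jones. The generalized Landau paradigm for quasi-local algebras. arXiv:2612.31353.

\bibitem{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik. \emph{Tensor categories}. Mathematical Surveys and Monographs 205, American Mathematical Society, 2015.

\bibitem{ENO05} P.~Etingof, D.~Nikshych, and V.~Ostrik. On fusion categories. \emph{Ann. of Math.} 162, 581--642, 2005.

\bibitem{NY} S.~Neshveyev and M.~Yamashita. Drinfeld center and representation theory for monoidal categories. \emph{Comm. Math. Phys.} 345, 2016. arXiv:1501.07390.

\bibitem{KZ} L.~Kong and H.~Zheng. The center functor is fully faithful. \emph{Adv. Math.} 339, 749--779, 2018.

\bibitem{ENO11} P.~Etingof, D.~Nikshych, and V.~Ostrik. Weakly group-theoretical and solvable fusion categories. \emph{Adv. Math.} 226, 176--205, 2011.

\bibitem{CGGH} S.~Carpi, T.~Gaudio, L.~Giorgetti, and R.~Hillier. Haploid algebras in C*-tensor categories and the Schellekens list. \emph{Comm. Math. Phys.} 402, 2023.

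\bibitem{Reutter} D.~Reutter. Uniqueness of unitary structure for unitarizable fusion categories. \emph{Comm. Math. Phys.} 397, 2023. arXiv:1906.09710.

\bibitem{CFHPS} Q.~Chen, G.~Ferrer, B.~Hungar, D.~Penneys, and S.~Sanford. Manifestly unitary higher Hilbert spaces. arXiv:2410.05120.

\bibitem{PSV} S.~Popa, D.~Shlyakhtenko, and S.~Vaes. Cohomology and $L^2$-Betti numbers for subfactors and quasi-regular inclusions. \emph{Int. Math. Res. Not.}, 2018. arXiv:1511.07329.

\end{thebibliography}

\end{document}
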